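\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the c\`adl\`ag property for the\\ stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chong, Dalang and Humeau proved that the solution to the heat equation with multiplicative L\'evy white noise has a c\`adl\`ag modification in Sobolev spaces of any order $r<-\frac d2$, on bounded domains and, locally, on $\R^d$. We derive both statements from one maximal inequality for the solution tested against a single function. This inequality comes from Doob's inequality and a linear ordinary differential equation. The proof covers all dimensions and heavy-tailed jumps, and it does not use smoothness of the boundary.
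\end{abstract}

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ with the usual conditions. Let $D$ be $\R^d$ or a bounded open subset of $\R^d$. We are concerned with the equation
\begin{equation}\label{SHE}
\partial_tu=\Delta u+\sigma(u)\dot L\quad\text{on }(0,T)\times D\,,\qquad u(0,\cdot)=u_0\,,
\end{equation}
with zero Dirichlet data if $D$ is bounded. Here $\sigma$ is Lipschitz, $u_0$ is bounded and continuous, and
\begin{equation}\label{noise}
L(\dd t,\dd x)=b\,\dd t\,\dd x+\int_{|z|\le1}z\,\tilde J(\dd t,\dd x,\dd z)+\int_{|z|>1}z\,J(\dd t,\dd x,\dd z)\,.
\end{equation}
In this formula $b$ is a real number, $J$ is an $(\mathcal F_t)$-Poisson random measure whose intensity is $\dd t\,\dd x\,\nu(\dd z)$ for a L\'evy measure $\nu$, and $\tilde J$ is $J$ minus its intensity.

Write $G(t;x,y)$ for the Dirichlet heat kernel of $D$ and $(P_t)_{t\ge0}$ for its semigroup. The kernel is symmetric in $x,y$ and satisfies (see \cite{Davies})
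\begin{equation}\label{Gg}
0\le G(t;x,y)\le g(t,x-y)\,,\qquad g(t,x)=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}}\one_{t>0}\,,
\end{equation}
with $G(t;x,y)=g(t,x-y)$ if $D=\R^d$. A \emph{mild solution} is a predictable field $u$ such that, for each $(t,x)\in[0,T]\times D$, the integral below exists and almost surely
\begin{equation}\label{mild}
Y(t,x):=u(t,x)-P_tu_0(x)=\int_0^t\int_DG(t-s;x,y)Z(s,y)\,L(\dd s,\dd y)\,,\qquad Z:=\sigma(u)\,.
\end{equation}
Throughout the paper, $u$ is a mild solution for which the following holds.
\begin{itemize}
\item[\textbf{(A)}] There is $p\in(0,2]$ with $p<1+\frac2d$ and $\int_{|z|\le1}|z|^p\,\nu(\dd z)<\infty$, and $b=\int_{|z|\le1}z\,\nu(\dd z)$ if $p<1$. There are stopping times $\tau_N$, almost surely infinite for large $N$, such that
\[
\sup_{(t,x)\in[0,T]\times B}\E\big[|u(t,x)|^p\one_{t\le\tau_N}\big]<\infty\qquad\text{for all $N$ and all bounded $B\subset D$}\,.
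\]
\end{itemize}
The existence theorems \cite[Theorem~3.5]{ChongV} and \cite[Theorem~3.1]{ChongH} produce solutions in this class. It contains all the solutions considered by Chong, Dalang and Humeau \cite{CDH}: take $p=2$ on an interval, and replace their exponent $p$ by $p\vee1$ on other bounded domains and by $p\wedge2$ on $\R^d$.

The main result of \cite{CDH}, stated there as Theorems~2.5, 2.15 and 2.19, is that $t\mapsto u(t,\cdot)$ has a c\`adl\`ag modification in $H_r([0,\pi])$, in $H_{r,\mathrm{loc}}(\R^d)$, or in $H_r(D)$ for smooth bounded $D$, whenever $r<-\frac d2$. This range is optimal, since the jumps of the solution are Dirac masses. (The separate results of \cite[Section~3]{CDH}, on regularity in one variable with the other fixed, are not our subject.) The original proof starts with bounded $\sigma$, for which it checks a Chentsov-type criterion by fourth moment calculations. It then removes the bound on $\sigma$, in general by means of Lebedev's theorem on equivalent changes of measure. On $\R^d$, it splits $u$ into six terms and uses Mittag-Leffler bounds on the spatial growth of moments. On smooth domains, it further uses a decomposition of the Green's function, interpolation theory and a Girsanov theorem.

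Shorter arguments exist in special cases. Kotelenez's theorem \cite{Kotelenez} applies when the equation can be driven by a square-integrable martingale in a Hilbert space. For truncated symmetric stable noise on an interval, where the eigenfunctions are uniformly bounded, Jim\'enez \cite[Lemma~2.2(b)]{J1} shows that the sine series of the solution converges uniformly in time. We know of no proof of the full result other than the original one.

In Theorems~\ref{thm-bdd} and \ref{thm-Rd} below, we obtain the full result by summing over Fourier modes. Lemma~\ref{lem-L2} provides second moments by truncating the jumps of the \emph{integral}, and not those of the noise. Lemma~\ref{lem-mode} then bounds $\sup_t|\scal{Y(t)}f|$ for every approximate eigenfunction $f$ of $\Delta$. On a bounded domain we apply it to the true eigenfunctions and sum with the help of \eqref{Gg}. On $\R^d$ we apply it to $\theta(x)e^{-i\xi\cdot x}$, where $\theta$ is a cut-off. The error caused by $\theta$ has size $1+|\xi|$, and the damping of the mode compensates for it. The noise far from the support of $\theta$ is controlled by the mere existence of the integral \eqref{mild} at $2^d$ points. Appendix~\ref{appA} states the standard facts on stochastic integrals that we use. Appendix~\ref{appB} is a supplement, showing that the modification on $\R^d$ is also tempered (see Remark~\ref{rem-temp}).

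Several ingredients have been used before. Bounding an eigenmode by twice the supremum of its driving process is a classical integration by parts, found in both \cite{CDH} and \cite{J1}. The idea of gaining second moments by reweighting $\PP$ is taken from \cite{CDH}, and so is the series \eqref{diag}, of which only the integrability is used there. Lemma~\ref{lem-L2} is in the spirit of M\'etivier and Pellaumail \cite{MP}. Its stopping argument is close to Step~1 of the uniqueness proof of Jim\'enez \cite{J2}, who also controls a solution at infinity through the existence of \eqref{mild} at time $T$.

We write $\scal f h=\int_Dfh\,\dd x$ and $Y(t)=Y(t,\cdot)$. Finite constants whose values do not matter are all called $C$.

\section{C\`adl\`ag modifications in fractional Sobolev spaces}

\subsection{A maximal inequality for one mode}

Given an $L$-integrable field $W$ and a bounded Borel function $\phi\colon[0,T]\times D\to\mathbb C$, we denote by $I(\phi)$ the c\`adl\`ag version of $I_t(\phi)=\int_0^t\int_D\phi W\,\dd L$.

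\begin{lem}\label{lem-L2}
There are a random variable $\zeta$, with $0<\zeta\le1$ almost surely, and a finite deterministic measure $\rho$ on $[0,T]\times D$ such that, for all bounded Borel $\phi$,
\begin{equation}\label{L2}
\E\Big[\zeta\sup_{t\le T}|I_t(\phi)|^2\Big]\le\int|\phi|^2\,\dd\rho\,.
\end{equation}
\end{lem}

\begin{proof}
By (I2) in Appendix~\ref{appA}, there is an almost surely finite signed measure $\mu$ with
\begin{equation}\label{canon}
I_t(\phi)=\int_0^t\int_D\phi\,\dd\mu+\int_0^t\int_D\int_\R\phi Wz\one_{|Wz|\le1}\,\dd\tilde J\,,
\end{equation}
and $\Gamma_t=\int_0^t\int_D\gamma\,\dd s\,\dd y$ is finite, where $\gamma=\int(|Wz|^2\wedge1)\,\nu(\dd z)$. The events $\Omega_n=\{\Gamma_T+|\mu|([0,T]\times D)\le n\}$ therefore increase to an event of probability one. On $\Omega_n$, the last integral in \eqref{canon} does not change if we insert the predictable factor $\one_{\Gamma_s\le n}$. The inequalities of Cauchy--Schwarz and Doob give
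\[
\E\Big[\one_{\Omega_n}\sup_{t\le T}|I_t(\phi)|^2\Big]\le2n\,\E\Big[\one_{\Omega_n}\int|\phi|^2\,\dd|\mu|\Big]+8\,\E\Big[\int_0^T\int_D|\phi|^2\gamma\one_{\Gamma_s\le n}\,\dd s\,\dd y\Big]\,.
\]
The right-hand side equals $\int|\phi|^2\,\dd\rho_n$ for a measure $\rho_n$ of mass at most $2n^2+8n$. Take $\zeta=\sum_{n\ge1}2^{-n}\one_{\Omega_n}$ and $\rho=\sum_{n\ge1}2^{-n}\rho_n$.
\end{proof}

In particular, $I_T$ extends to a bounded operator from $L^2(\rho)$ to $L^2(\zeta\,\dd\PP)$. All stochastic integrals continue to be taken under $\PP$.

Let $Q\subset D$ be a bounded Borel set. We call a Borel function $w\colon[0,T]\times D\to(0,\infty)$ a \emph{weight for $Q$} if $wZ$ is $L$-integrable and, for some bounded Borel set $B$ with $Q\subset B\subset D$,
\begin{equation}\label{weight}
w(s,y)\ge1\quad\text{if }y\in B\,,\qquad w(s,y)\ge G(t-s;x,y)\quad\text{if }y\notin B,\ x\in Q,\ s<t\le T\,.
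\end{equation}
For the next two lemmas, fix such a weight and let $I$, $\zeta$, $\rho$ correspond to $W=wZ$. Write $\|\rho\|$ for the mass of $\rho$, and $c_Q$ for the maximum of $1$ and the volume of $Q$. If $f$ is a bounded Borel function vanishing outside $Q$, then \eqref{weight} implies
\begin{equation}\label{phi}
|\phi^f_t|\le c_Q\|f\|_\infty\,,\qquad\text{where}\quad\phi^f_t(s,y):=\one_{s<t}\,\frac{P_{t-s}f(y)}{w(s,y)}\,.
\end{equation}

\begin{lem}\label{lem-test}
For each $t$ and each such $f$, almost surely $Y(t)\in L^1(Q)$ and $\scal{Y(t)}f=I_T(\phi^f_t)$.
\end{lem}

\begin{proof}
We have to exchange $\int_Qf(x)\,\dd x$ with the integral in \eqref{mild}. The part of \eqref{mild} with $y\notin B$ is $I_T$ applied to a function bounded by $1$, so the Fubini theorem (I4) applies.

The part with $y\in B$ can be computed term by term, by (A) and (I3), because $g$ and $g^p$ are integrable on $[0,T]\times\R^d$. On $[0,T]\times B$, the drift and the finitely many large jumps contribute an almost surely finite signed measure to $Z\,\dd L$. If $p<1$, so do the uncompensated small jumps, since (A) gives $\sum|Zz|^p<\infty$ almost surely. For these terms we use the ordinary Fubini theorem and $\int_DG(t-s;x,y)\,\dd x\le1$. If $p\ge1$, the small jumps contribute $\int F_x\,\dd\tilde J$ on $\{\tau_N=\infty\}$, where
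\[
F_x=G(t-s;x,y)Z(s,y)z\,\one_{s<t,\ s\le\tau_N,\ y\in B,\ |z|\le1}\,.
\]
By (A), $\sup_x\E\int|F_x|^p\,\dd s\,\dd y\,\nu(\dd z)<\infty$, so (I4) applies in view of \eqref{Lp}.
\end{proof}

\begin{lem}\label{lem-mode}
Let $f$ be smooth on $D$. Suppose that $f$ and $\Delta f$ are bounded and vanish outside $Q$, and that $P_tf=f+\int_0^tP_v\Delta f\,\dd v$ on $D$ for all $t$. Then $t\mapsto\scal{Y(t)}f$ has a c\`adl\`ag modification $a$, and for every $\lambda>0$,
\begin{equation}\label{mode}
\E\Big[\zeta\sup_{t\le T}|a_t|^2\Big]\le8\int|f(y)|^2\,\rho(\dd s,\dd y)+Tc_Q^2\|\rho\|\,\frac{\|\Delta f+\lambda f\|_\infty^2}{\lambda}\,.
\end{equation}
\end{lem}

\begin{proof}
By the two previous lemmas and \eqref{phi}, every bounded Borel $h$ vanishing outside $Q$ satisfies
\begin{equation}\label{fixed}
\E\big[\zeta\,|\scal{Y(s)}h|^2\big]\le c_Q^2\|\rho\|\,\|h\|_\infty^2\,,\qquad s\in[0,T]\,.
\end{equation}
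Put $M=I(f/w)$. Our assumption on $f$ gives $\phi^f_t=\one_{s<t}f/w+\int_0^t\phi_v^{\Delta f}\,\dd v$. Applying $I_T$ and using (I4), we find that for each $t$, almost surely,
\begin{equation}\label{weak}
\scal{Y(t)}f=M_t+\int_0^t\scal{Y(s)}{\Delta f}\,\dd s=:a_t\,.
\end{equation}
The process $a$ is c\`adl\`ag, and almost surely $a_s=\scal{Y(s)}f$ for almost every $s$. So with $h=\Delta f+\lambda f$, the absolutely continuous function $c=a-M$ solves $c'=-\lambda c-\lambda M+\scal Yh$ with $c_0=0$. Therefore
\[
a_t=M_t-\lambda\int_0^te^{-\lambda(t-s)}M_s\,\dd s+\int_0^te^{-\lambda(t-s)}\scal{Y(s)}h\,\dd s\,.
\]
The first two terms together are at most $2\sup_s|M_s|$ in modulus. Using the Cauchy--Schwarz inequality for the third, we obtain
\[
\sup_{t\le T}|a_t|^2\le8\sup_{t\le T}|M_t|^2+\frac1\lambda\int_0^T|\scal{Y(s)}h|^2\,\dd s\,.
\]
Now \eqref{mode} follows from \eqref{L2}, \eqref{fixed} and $|f/w|\le|f|$.
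\end{proof}

\subsection{The equation on an interval or a bounded domain}

Let $D$ be bounded, and let $(\Phi_k)_{k\ge1}$ be an orthonormal basis of $L^2(D)$ consisting of Dirichlet eigenfunctions. Thus $\Delta\Phi_k=-\lambda_k\Phi_k$ and $P_t\Phi_k=e^{-\lambda_kt}\Phi_k$ on $D$, with $\lambda_k>0$. Each $\Phi_k$ is bounded, by the second identity and \eqref{Gg}. For $r<0$, $H_r(D)$ is the space of sequences $(b_k)$ with finite norm $(\sum_k(1+\lambda_k)^rb_k^2)^{1/2}$, and a function $f\in L^1(D)$ is identified with the sequence $(\scal f{\Phi_k})$.

\begin{theo}\label{thm-bdd}
Let $D$ be a bounded open set, $u$ a mild solution satisfying {\rm(A)}, and $r<-\frac d2$. Then $t\mapsto u(t,\cdot)$ has a c\`adl\`ag modification in $H_r(D)$.
\end{theo}

\begin{proof}
Since $t\mapsto P_tu_0$ is continuous in $L^2(D)$, we need only consider $Y$. By Parseval's identity and \eqref{Gg},
\[
\sum_{k\ge1}e^{-\lambda_kt}\Phi_k(y)^2=\int_DG(t/2;x,y)^2\,\dd x\le(2\pi t)^{-\frac d2}\,.
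\]
Integrating this against $t^{-r-1}e^{-t}\,\dd t$ over $(0,\infty)$ yields
\begin{equation}\label{diag}
\sup_{y\in D}\sum_{k\ge1}(1+\lambda_k)^r\Phi_k(y)^2\le C\int_0^\infty t^{-r-\frac d2-1}e^{-t}\,\dd t<\infty\,.
\end{equation}
By (A) and (I3), $w=1$ is a weight for $Q=B=D$. Apply Lemma~\ref{lem-mode} with $f=\Phi_k$ and $\lambda=\lambda_k$, so that the last term of \eqref{mode} vanishes. We get c\`adl\`ag modifications $a(k)$ of $\scal Y{\Phi_k}$ with
\[
\E\Big[\zeta\sum_{k\ge1}(1+\lambda_k)^r\sup_{t\le T}|a_t(k)|^2\Big]\le8\int\sum_{k\ge1}(1+\lambda_k)^r\Phi_k(y)^2\,\rho(\dd s,\dd y)<\infty\,.
\]
As $\zeta>0$, the series on the left is almost surely finite. By dominated convergence, $t\mapsto(a_t(k))_{k\ge1}$ is then c\`adl\`ag in $H_r(D)$. It equals $Y(t)$ almost surely for each $t$.
\end{proof}

\subsection{The equation on the whole space}

Let $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,\dd x$ denote the Fourier transform. The norm of $H_r(\R^d)$ is given by $\|f\|_{H_r}^2=\int(1+|\xi|^2)^r|\hat f(\xi)|^2\,\dd\xi$. The space $H_{r,\mathrm{loc}}(\R^d)$ consists of the distributions $f$ with $\theta f\in H_r(\R^d)$ for all $\theta\in C_c^\infty(\R^d)$, and it carries the seminorms $\|\theta f\|_{H_r}$.

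\begin{lem}\label{lem-weight}
If $D=\R^d$, every cube $Q=[-A,A]^d$ has a weight.
\end{lem}

\begin{proof}
Let $S=\{-2A,2A\}^d$ and $B=\{y\colon|y|\le2dA+\sqrt{2dT}\}$, and put
\[
w(s,y)=\one_B(y)+\sum_{e\in S}g(T-s,e-y)\quad\text{for }s<T\,,\qquad w(T,y)=1\,.
\]
The field $\one_BZ$ is $L$-integrable by (A) and (I3). The other terms of $wZ$ are the integrands of \eqref{mild} at the points $(T,e)$, so they are $L$-integrable by the definition of a mild solution.

Given $y\notin B$, choose $e\in S$ with $e_iy_i\ge0$ for all $i$. For $x\in Q$ we then have
\[
|x-y|^2-|e-y|^2\ge2(e-x)\cdot y-|e|^2\ge2A|y|-4dA^2\ge0\,.
\]
Moreover $|e-y|^2\ge2dT$, so $v\mapsto g(v,e-y)$ increases on $(0,T]$. Hence $g(t-s,x-y)\le g(t-s,e-y)\le g(T-s,e-y)$ for $s<t\le T$, which proves \eqref{weight}.
\end{proof}

\begin{theo}\label{thm-Rd}
Let $D=\R^d$, let $u$ be a mild solution satisfying {\rm(A)}, and let $r<-\frac d2$. Then $t\mapsto u(t,\cdot)$ has a c\`adl\`ag modification in $H_{r,\mathrm{loc}}(\R^d)$.
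\end{theo}

\begin{proof}
Since $t\mapsto P_tu_0$ is continuous in $L^2_{\mathrm{loc}}(\R^d)$, we need only consider $Y$. Fix $\theta\in C_c^\infty(\R^d)$, a cube $Q$ containing its support, and a weight for $Q$. For $f_\xi(x)=\theta(x)e^{-i\xi\cdot x}$ and $\lambda=1+|\xi|^2$,
\[
|\Delta f_\xi+\lambda f_\xi|=|\theta+\Delta\theta-2i\xi\cdot\nabla\theta|\le C\sqrt\lambda\,.
\]
Lemma~\ref{lem-mode} thus gives c\`adl\`ag modifications $a(\xi)$ of $\scal Y{f_\xi}$ with $\E[\zeta\sup_t|a_t(\xi)|^2]\le C\|\rho\|$, uniformly in $\xi$.

These can be chosen jointly measurable in $(\omega,t,\xi)$. This is clear for the time integral in \eqref{weak}, which we set to $0$ when its integrand is not in $L^1([0,T])$. For the other term, round $\xi$ down to $\xi_n\in2^{-n}\Z^d$. Then $\|f_{\xi_n}-f_\xi\|_\infty\le C2^{-n}$, so by \eqref{L2}, $I(f_{\xi_n}/w)$ converges to $I(f_\xi/w)$ uniformly in $t$, almost surely for each $\xi$. We take the uniform limit where it exists, and $0$ elsewhere.

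Since $r<-\frac d2$, integration in $\xi$ gives
\begin{equation}\label{Rdbound}
\E\Big[\zeta\int_{\R^d}(1+|\xi|^2)^r\sup_{t\le T}|a_t(\xi)|^2\,\dd\xi\Big]\le C\|\rho\|<\infty\,.
\end{equation}
By dominated convergence, the inverse Fourier transform $U^\theta(t)$ of $a_t(\cdot)$ is almost surely c\`adl\`ag in $H_r(\R^d)$. For fixed $t$, Fubini's theorem shows that almost surely $a_t(\xi)=\widehat{\theta Y(t)}(\xi)$ for almost every $\xi$. So $U^\theta$ is a modification of $\theta Y$. By right-continuity, almost surely all the $U^\theta(t)$ are supported in the support of $\theta$.

Finally, take a smooth partition of unity $\theta_n=\theta_0(\cdot-n)$, $n\in\Z^d$, with $\theta_0$ supported in $[-1,1]^d$. The sum $U=\sum_nU^{\theta_n}$ is locally finite, so it is a c\`adl\`ag modification of $Y$ in $H_{r,\mathrm{loc}}(\R^d)$.
\end{proof}

\begin{rem}\label{rem-temp}
In \cite[Definition~2.12]{CDH}, the elements of $H_{r,\mathrm{loc}}(\R^d)$ are also required to be tempered, while the topology is the one used here. The proof in \cite{CDH} is local in space and does not address this requirement. Proposition~\ref{prop-temp} verifies it for the solution considered there, so \cite[Theorem~2.15]{CDH} is obtained with either definition.
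\end{rem}

\appendix

\section{Appendix: Integration with respect to the noise}\label{appA}

Stochastic integrals and $L$-integrability of predictable fields are understood in the sense of \cite{BJ,CK}, as in \cite{CDH}. A fixed time almost surely carries no noise, so it does not matter whether it is included in the domain of an integral. We use four standard facts.

\medskip\noindent\textbf{(I1)} \emph{Dominated convergence} \cite[Theorem~2.3]{CK}. The $L$-integrable fields form a vector space. If predictable fields $H_n$ converge pointwise to $H$ and $|H_n|\le|W|$ for an $L$-integrable $W$, then $H_n$ and $H$ are $L$-integrable and $\int H_n\,\dd L\to\int H\,\dd L$ in probability.

\medskip\noindent\textbf{(I2)} \emph{Canonical decomposition.} If $W$ is $L$-integrable, then by \cite[Theorem~4.1 and Remark~4.4]{CK} the fields
\[
\beta=bW+\int_\R Wz\big(\one_{|Wz|\le1}-\one_{|z|\le1}\big)\,\nu(\dd z)\,,\qquad\gamma=\int_\R(|Wz|^2\wedge1)\,\nu(\dd z)
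\]
are almost surely in $L^1([0,T]\times D)$. The number of atoms of $J$ with $|Wz|>1$ then has a finite compensator, and hence is finite. Thus $\mu=\beta\,\dd s\,\dd y+\int_{|Wz|>1}Wz\,J(\dd s,\dd y,\dd z)$ is a finite signed measure. With this $\mu$, formula \eqref{canon} is a regrouping of \eqref{noise} if $W$ is bounded with bounded support. In general, apply it to $W\one_{|W|+|y|\le n}$ and use dominated convergence in each term.

\medskip\noindent\textbf{(I3)} \emph{Moments and a sufficient condition.} Let $p$ be as in (A). Put $(b',J')=(b,\tilde J)$ if $p\ge1$ and $(b',J')=(0,J)$ if $p<1$, so that
\begin{equation}\label{terms}
L(\dd s,\dd y)=b'\,\dd s\,\dd y+\int_{|z|\le1}z\,J'(\dd s,\dd y,\dd z)+\int_{|z|>1}z\,J(\dd s,\dd y,\dd z)\,.
\end{equation}
For predictable $F(s,y,z)$, we have
\begin{equation}\label{Lp}
\E\Big|\int F\,\dd J'\Big|^p\le C_p\,\E\int|F|^p\,\dd s\,\dd y\,\nu(\dd z)\,.
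\end{equation}
For $p\ge1$ this follows from the Burkholder--Davis--Gundy inequality and the subadditivity of $x^{p/2}$, and for $p<1$ from the subadditivity of $x^p$. If $H$ is predictable and
\[
\int_0^T\int_D\big(|b'H|+|H|^p\big)\,\dd s\,\dd y+\int\one_{|z|>1}|Hz|\,\dd J<\infty\quad\text{a.s.},
\]
then $H$ is $L$-integrable and $\int H\,\dd L$ can be computed term by term in \eqref{terms}. To see this, stop when $\int_0^t\int_D|H|^p$ reaches a given level, use \eqref{Lp} for the middle term, and treat the other two pathwise.

\medskip\noindent\textbf{(I4)} \emph{Fubini's theorem.} Let $1\le p<\infty$, let $m$ be a $\sigma$-finite measure, and let $\PP'$ be a finite measure equivalent to $\PP$. Let $\Lambda\colon L^p(m)\to L^p(\PP')$ be bounded and linear. Suppose that $(F_x)$ is a jointly measurable family, indexed by a bounded Borel subset of a Euclidean space, with $\sup_x\|F_x\|_{L^p(m)}<\infty$. Then $x\mapsto\Lambda F_x$ has a jointly measurable version, and every such version is almost surely integrable in $x$ and satisfies $\int\Lambda F_x\,\dd x=\Lambda(\int F_x\,\dd x)$. This is because bounded operators commute with Bochner integrals, which in $L^p$ can be evaluated pointwise \cite[Section~III.11]{DS}.

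\section{Appendix: Growth of the solution at infinity}\label{appB}

Let $D=\R^d$. The hypotheses of \cite[Theorem~2.15]{CDH} include $\int_{|z|>1}|z|^q\,\nu(\dd z)<\infty$ for some $q>0$, and the solution is the one constructed in the proof of \cite[Theorem~3.1]{ChongH}, as follows. For a suitable $\eta$, let $L_N$ be $L$ without the jumps with $|z|>N(1+|y|^\eta)$, let $\tau_N$ be the time of the first such jump in $[0,T]$, and set
\[
KH(t,x)=\int_0^t\int_{\R^d}g(t-s,x-y)H(s,y)\,L_N(\dd s,\dd y)\,.
\]
The Picard iterates $u^0(t,x)=P_tu_0(x)$, $u^{j+1}=u^0+K\sigma(u^j)$ converge in probability at each point to a field $u_N$, and $u=u_N$ on $\{\tau_N=\infty\}$.

\begin{prop}\label{prop-temp}
For this solution, almost surely all values and all left limits of the modification in Theorem~\ref{thm-Rd} are tempered distributions.
\end{prop}

The proof combines Lenglart's stopping argument \cite{Lenglart} with moments of small order, which for linear $\sigma$ are studied in \cite{BCL}.

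\begin{proof}
Let $\alpha=\frac12\min(p,q,1)$ and $Q_n=n+[0,1)^d$ for $n\in\Z^d$. For $\lambda>0$, define
\[
|H|_n=\|e^{-\lambda t}H\|_{L^p([0,T]\times Q_n)}\,,\qquad\mathcal N(H)=\sup_n\E|H|_n^\alpha\,,\qquad\kappa_n=\sup_{y\in Q_0}|g(\cdot,\cdot-y)|_n\,.
\]
The functional $|\cdot|_n^\alpha$ is subadditive. We have $\kappa_n\le Ce^{-|n|}$ uniformly in $\lambda$, and $\kappa_n\le\|e^{-\lambda t}g\|_{L^p([0,T]\times\R^d)}$. Hence $\sum_n\kappa_n^\alpha\to0$ as $\lambda\to\infty$.

\medskip\noindent\underline{The contribution of one cube:} Let $H$ be predictable and vanish for $y\notin Q_l$. We claim that, with $\kappa=\kappa_{n-l}$ and $C$ independent of $\lambda$, $n$ and $l$,
\begin{equation}\label{cube}
\E|KH|_n^\alpha\le C\kappa^\alpha\,\E|H|_l^\alpha\,.
\end{equation}
We may assume that the right-hand side is finite. Note that $|g(\cdot-s,\cdot-y)|_n\le\kappa e^{-\lambda s}$ for $y\in Q_l$, and consider the three terms of \eqref{terms}. By subadditivity, the large jumps contribute at most
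\[
\kappa^\alpha\int_{|z|>1}|z|^\alpha\,\nu(\dd z)\;\E\int_0^T\int_{Q_l}|e^{-\lambda s}H|^\alpha\,\dd s\,\dd y\,.
\]
The drift is present only if $p\ge1$, and by Minkowski's inequality it contributes at most $C\kappa^\alpha\,\E(\int_0^T\int_{Q_l}|e^{-\lambda s}H|\,\dd s\,\dd y)^\alpha$. H\"older's inequality bounds both expressions as required.

For the part $K'H$ due to the small jumps, \eqref{Lp} gives $\E|K'H|_n^p\le C\kappa^p\,\E|H|_l^p$. Apply this with $H$ set to zero after the time at which $\int_0^t\int_{Q_l}|e^{-\lambda s}H|^p$ reaches $c^p$. By Markov's inequality,
\[
\PP\big(|K'H|_n>\kappa c\big)\le\PP\big(|H|_l\ge c\big)+Cc^{-p}\,\E\big(|H|_l\wedge c\big)^p\,,\qquad c>0\,.
\]
Since $\alpha<p$, integration against $\alpha c^{\alpha-1}\,\dd c$ completes the proof of \eqref{cube}.

\medskip\noindent\underline{A polynomial weight:} Summing \eqref{cube} over $l$, with (I1) and Fatou's lemma, we get $\mathcal N(K\sigma(u^j))\le C(1+\mathcal N(u^j))\sum_n\kappa_n^\alpha$. For large $\lambda$ this gives $\mathcal N(u^{j+1})\le C+\frac12\mathcal N(u^j)$, and so $\mathcal N(u_N)<\infty$ by Fatou's lemma.

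Fix $m>d/\alpha$ and put $W=(1+|y|)^{-m}Z$. It follows that $\sum_n|W|_n^\alpha<\infty$ almost surely on each event $\{\tau_N=\infty\}$, hence almost surely. By H\"older's inequality on each cube, $W\in L^\vartheta([0,T]\times\R^d)$ for all $\vartheta\in[\alpha,p]$. In particular, $\int\one_{|z|>1}|Wz|^\alpha\,\dd J$ has a finite compensator and is therefore finite. As $\alpha<1$, so is $\int\one_{|z|>1}|Wz|\,\dd J$. By (I3), $W$ is $L$-integrable.

\medskip\noindent\underline{Conclusion:} If $C$ is large enough, then for every $n$ the function $C(1+|n|)^m(1+|y|)^{-m}$ is a weight for $Q=n+[-1,1]^d$, with $B=n+[-2,2]^d$. Indeed, it is at least $C(1+|y-n|)^{-m}$. These weights are multiples of one function, so \eqref{L2} holds for all of them with the same $\zeta$, and with measures of mass at most $C(1+|n|)^{2m}$. The constant in \eqref{Rdbound} is the same for all $\theta_n$. Hence
\[
\sum_{n\in\Z^d}(1+|n|)^{-2m-d-1}\sup_{t\le T}\|U^{\theta_n}(t)\|_{H_r}^2<\infty\quad\text{a.s.}
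\]
Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $[-1,1]^d$. For a test function $\varphi$,
\[
|\scal{U(t)}\varphi|\le\sum_{n\in\Z^d}\|U^{\theta_n}(t)\|_{H_r}\,\|\chi(\cdot-n)\varphi\|_{H_{-r}}\,.
\]
The first factor grows at most polynomially in $n$, uniformly in $t$. So the sum is bounded by a random multiple of a fixed Schwartz seminorm of $\varphi$, for all $t$ at once, and this bound passes to left limits. Since $P_tu_0$ is bounded, the proposition follows.
\end{proof}

\end{document}
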